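\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\Wo}{W^{\circ}}
\newcommand{\hq}{/\!\!/}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\OO}{\mathrm O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Homeo}{\mathrm{Homeo}}
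\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sign}{\mathrm{Sign}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\title[Realization by Euclidean bundles]{$L$-classes of symmetric products:\\ realization by Euclidean bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inclusion of one symmetric product of a $2s$-manifold into the next has a normal Euler class and a normal $L$-class which, for $s\geq2$, do not come from a vector bundle. Zagier asked in 1972 for a kind of bundle that would carry them. We show that, rationally, such bundles exist for every $s$. For $s\ge 3$ they are locally trivial with fiber $\R^{2s}$, and for $s=2$ with fiber the cone on a Seifert rational homology sphere. The main step is a structure theorem for the classifying space of topological $\R^{2s}$-bundles: for $2s\geq 6$ the classes $p_s-e^2,p_{s+1},p_{s+2},\dots$ split off a product of Eilenberg--MacLane spaces as a direct factor of its rationalization. In particular the Euler class and all Pontryagin classes of such a bundle can be prescribed simultaneously, up to a multiple, over any finite complex.
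\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The rational Euler and Pontryagin classes of an oriented vector bundle of rank $2s$ satisfy
\begin{equation}\label{eq:rel}
p_s=e^2,\qquad p_k=0\quad(k>s).
\end{equation}
Rational Pontryagin classes, or equivalently the $L$-class, are also defined in two wider settings. One is that of rational homology manifolds \cite{Thom}. The other is that of \emph{Euclidean bundles}, that is, fiber bundles with fiber $\R^d$ and structure group the group $\Top(d)$ of homeomorphisms fixing the origin \cite{KS}. We use the second setting to treat a question that arose in the first.

Let $M$ be a closed connected oriented smooth manifold of dimension $2s$, and let $j\colon M(n)\to M(n+1)$ be the inclusion of consecutive symmetric products. Write $\eta\in H^{2s}(M(n))$ for the self-intersection class of $M(n)$ in $M(n+1)$. Zagier \cite{ZagierThesis} proved that
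\begin{equation}\label{eq:Z}
j^*L(M(n+1))=L(M(n))\,Q_s(\eta),\qquad Q_s(t)=\frac t{f_s(t)}=1+\frac{t^2}{3^s}+\cdots,
\end{equation}
where $f_s$ is the compositional inverse of $\sum_{r\text{ odd}}t^r/r^s$. A short proof was recently given by Semikina and Zagier \cite[Theorem B$'$]{SZ}. So $j$ behaves as if it had a normal bundle of rank $2s$ with Euler class $\eta$ and $L$-class $Q_s(\eta)$. For $s\geq2$ and $\eta^2\neq0$ these classes violate \eqref{eq:rel}; for $s=2$, for example, they give $p_2=\frac57e^2$. The problem of finding geometric bundles whose $L$-class is the multiplicative sequence of $Q_s$ was raised in \cite{Zagier72}, and is restated as open at the end of \cite[Section 5]{SZ}.

The bundles envisaged there are singular. Our first result says that, with one possible exception, no singularities are needed.

\begin{introthm}\label{thmA}
Let $s,r\geq1$, let $B$ be a finite complex, and let $c_i\in H^{2si}(B;\Q)$ for $1\le i\le r$. Write formally $1+c_1+\dots+c_r=\prod_{i=1}^r(1+x_i)$. There are a map $B'\to B$ inducing an isomorphism on rational cohomology and an oriented fiber bundle $\xi$ over $B'$ with
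\[
e(\xi)=c_r,\qquad L(\xi)=\prod_{i=1}^rQ_s(x_i).
\]
If $(s,r)\neq(2,1)$, then $\xi$ is a Euclidean bundle of rank $2sr$, and one can take $B'=B$ after multiplying all $c_i$ by a suitable positive integer. If $(s,r)=(2,1)$, the fiber is the open cone on a rational homology $3$-sphere and the structure group is $\OO(2)$.
\end{introthm}

The elementary symmetric functions of the $x_i^2$ serve as the ``$s$-Pontryagin classes'' asked for in \cite{SZ}. For $B=M(n)$, $r=1$ and $c_1=\eta$, the theorem gives a bundle of the right rank with both normal invariants of $j$. For Euclidean bundles the passage to $B'$ or to a multiple cannot be avoided (Remark~\ref{rem:Sq}).

The Euclidean part of Theorem~\ref{thmA} is a case of a general realization theorem. Let $\STop(d)\subset\Top(d)$ be the orientation-preserving subgroup, and $\SG(d)$ the monoid of degree one self-maps of $S^{d-1}$.

\begin{introthm}\label{thmB}
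For every $d\geq6$ the map $B\STop(d)\to B\SG(d)\times B\STop$ has a section after rationalization. In particular, let $d$ be even, $B$ a finite complex, and $x\in H^d(B;\Q)$, $y_k\in H^{4k}(B;\Q)$ $(k\geq1)$ arbitrary classes. Then there are an integer $a>0$ and an oriented $\R^d$-bundle $\xi$ over $B$ with $e(\xi)=ax$ and $p_k(\xi)=ay_k$ for all $k$.
\end{introthm}

The target is rationally the classifying space for oriented block bundles of rank $d$ \cite{RS}, so every such block bundle is rationally a Euclidean bundle. Theorem~\ref{thmB} follows in turn from our main result, which says that the failure of \eqref{eq:rel} is independent of all the rest of the rational homotopy type of $B\STop(2s)$.

\begin{introthm}\label{thmC}
For $2s\geq6$ the map
\[
(p_s-e^2,\,p_{s+1},\,p_{s+2},\dots)\colon\ B\STop(2s)_\Q\longrightarrow\prod_{k\geq s}K(\Q,4k)
\]
is equivalent to the projection of a product onto a factor. In particular $H^*(B\STop(2s);\Q)$ is a polynomial ring in these classes over a subring.
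\end{introthm}

We do not know whether the fiber can be taken to be $\R^4$ when $(s,r)=(2,1)$. Also, our bundles realize the normal invariants of $j$ but are not neighborhoods of $M(n)$, and they are not locally modeled on symmetric products as proposed in \cite{SZ}.

\subsection*{Earlier results}
Weiss \cite{Weiss} discovered that \eqref{eq:rel} fails for Euclidean bundles. Galatius and Randal-Williams \cite{GRWind} proved that $e,p_1,p_2,\dots$ are algebraically independent in $H^*(B\STop(2s);\Q)$ for $2s\ge6$. The closest work is that of Krannich and Kupers \cite{KK}. Using a rationalized form of embedding calculus, they show for $d\geq6$ that every $p_k$ is non-zero on some $\R^d$-bundle over $S^{4k}$, and obtain a rational section of the stabilization map. Thus Theorem~\ref{thmB} without the factor $B\SG(d)$ is theirs. What is new here, as far as we know, is the product decomposition and the control of the Euler class, which Zagier's problem requires.

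The idea of finding an exotic tangent space at the puncture of a family of punctured manifolds is that of \cite{Weiss}; it is developed further in \cite{KRWdisc,KK}. We carry it out over an arbitrary Euclidean bundle in place of a trivial one. Section~\ref{S3} adapts Sullivan's theorem that rational homotopy automorphisms form an algebraic group \cite{Sullivan}, and uses reductivity in the way Berglund and Zeman \cite{BZ} do for fibrations. Splitting off a factor by means of a Gottlieb element, as in Section~\ref{S5}, is a classical device; compare \cite{Oprea}. Signature formulas for group actions on cones were used for a related purpose in \cite{GRWind}.

\subsection*{Overview}
Section~\ref{S1} lists the results we quote. In Section~\ref{S2} we attach to a Euclidean bundle $\xi$ a moduli space of punctured manifolds, and in Section~\ref{S3} we show that the signature classes are free variables in its cohomology. In Section~\ref{S4} we vary one of them to deform $\xi$ over a sphere. Section~\ref{S5} integrates these deformations and proves the three theorems, apart from the case $(s,r)=(2,1)$, which is done by hand in Section~\ref{S6}.

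\begin{conv}
Cohomology has rational coefficients unless others are shown. Homeomorphisms and embeddings of oriented manifolds preserve the orientation. Diagrams, group actions, mapping spaces, pullbacks and quotients $\hq$ are homotopy coherent, that is, taken in the $\infty$-category of spaces. The rationalization of a nilpotent space $Z$ is written $Z_\Q$.
\end{conv}

\section{Preliminaries}\label{S1}

\subsection*{Euclidean bundles}
Until the end of Section~\ref{S4} we fix $d=2s\geq6$ and put $G=\STop(d)$ and $X=BG$. The space $X$ is simply connected and has finitely generated homotopy groups \cite{Kupers}. The homotopy groups of $\Top/\OO$ are finite, and so are those of $\Top(d)/\OO(d)$ in degrees $\leq d$ \cite[Essay V]{KS}. In particular $H^i(X)=0$ for odd $i<d$.

For an oriented $d$-manifold $U$ let $\Fr(U)=\Emb(\R^d,U)$. By Kister's theorem this is a $G$-space, and $U\simeq\Fr(U)\hq G\to X$ classifies the tangent microbundle. We write $\Phi=\Fr(S^d)$. We will often use that the homotopy fiber of a map between simply connected spaces is connected and simple; this applies to $\Phi$.

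\subsection*{The manifolds $W_g$}
Let $W=W_g$ be the connected sum of $g$ copies of $S^s\times S^s$, let $w\in W$, and put $\Wo=W\smallsetminus\{w\}$ and $H=H_s(W;\Q)$. Let $W_{g,1}$ be the complement of an open disc around $w$. The manifold $\Wo$ is parallelizable and homotopy equivalent to a wedge of $s$-spheres. By one-point compactification, $\Homeo(\Wo)=\Homeo(W,w)$. Let $G_g$ be the isometry group of the intersection form on $H_s(W;\Z)$, so $G_g=\mathrm{Sp}_{2g}(\Z)$ or $\OO_{g,g}(\Z)$.

\begin{theorem}[Kreck]\label{Kreck}
The image of $\pi_0\Homeo(\Wo)\to G_g$ has finite index. The kernel acts on the homotopy classes of stable framings of $\Wo$ with finite stabilizers and finitely many orbits.
\end{theorem}

For $\pi_0\mathrm{Diff}_\partial(W_{g,1})$ this is contained in \cite[Theorem 2]{Kreck}: up to finite groups the kernel is $H^s(W;\pi_s\SO)$, detected by the twisting of the framings of embedded spheres. The image of this group in $\pi_0\Homeo(W,w)$ has finite index, because $G$ is connected and $W_{g,1}$ has finitely many isotopy classes of smoothings relative to its boundary.

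\begin{theorem}[Margulis, Borel]\label{Borel}
Given $N$, the following holds for all large $g$. Let $\Gamma\to G_g$ be a homomorphism with finite kernel and image of finite index, and let $V$ be a representation of $\Gamma$ on a finite-dimensional $\Q$-vector space. Then $V$ is semisimple, and in degrees $\leq N$
\[
H^*(\Gamma;V)=\Q[\sigma]\otimes V^\Gamma,\qquad \Q[\sigma]\coloneqq\Q[\sigma_m\mid m=4k-d>0],\quad |\sigma_m|=m .
\]
\end{theorem}

By superrigidity \cite{Margulis}, $V$ agrees on a subgroup of finite index with an algebraic representation of $\mathrm{Sp}_{2g}$ or $\mathrm{Spin}_{g,g}$. The cohomology is then given by \cite{Borel}, in a range independent of $V$ by \cite{LiSun,Tsh}; see also \cite[Section 2.1]{KRWtor}. By the family signature theorem \cite{RW}, the generators can be normalized so that every oriented topological $W$-bundle $\mathcal E$ satisfies
\begin{equation}\label{eq:sig}
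\int_W L_k(T^v\mathcal E)=\sigma_{4k-d},
\end{equation}
where $T^v$ denotes the vertical tangent bundle.

\begin{theorem}[Galatius--Randal-Williams \cite{GRW,GRWguide}]\label{GRW}
Let $\theta\colon S^d\to B\SO(d)$ classify the tangent bundle, and let $\ell$ be a $\theta$-structure on $W_{g,1}$. The component of $(W_{g,1},\ell)$ in the moduli space of smooth $\theta$-manifolds with fixed boundary has the homology of a component of $\Omega^\infty MT\theta$, in a range of degrees tending to infinity with $g$.
\end{theorem}

The connectivity hypothesis of their theorem holds because every map $W_{g,1}\to S^d$ is $s$-connected. The spectrum $MT\theta$ has two cells, of dimensions $-d$ and $0$, so the components of $\Omega^\infty MT\theta$ are rationally acyclic.

\subsection*{Embedding calculus}
Let $\mathcal D_n$ be the $\infty$-category whose objects are disjoint unions of at most $n$ copies of $\R^d$ and whose morphisms are topological embeddings. A $d$-manifold $U$ defines a presheaf $E_U=\Emb(-,U)$ on $\mathcal D_n$.

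\begin{theorem}[Goodwillie--Klein--Weiss]\label{GKW}
The map $\Homeo(\Wo)\to\Aut(E_{\Wo})$ is an isomorphism on $\pi_i$ for $i\geq1$ in a range tending to infinity with $n$.
\end{theorem}

Here is how this form follows from the usual one. By isotopy extension and the Alexander trick, $\Homeo(\Wo)$ is equivalent to a union of components of $\Emb(\Wo,\Wo)$. The space $\Map(E_{\Wo},E_{\Wo})$ is the $n$th Taylor approximation to this embedding space \cite{BW}. For smooth embeddings the approximations converge in the stated sense, since $\Wo$ has handle dimension $s\leq d-3$ \cite{GW,GK}. By smoothing theory, smooth embeddings in codimension zero are the pullback of topological embeddings and vector bundle maps over microbundle maps \cite{Lashof}. Taylor approximation preserves this pullback and does not change spaces of bundle maps. Hence the fiber of the approximation map over the identity is the same in both categories. See \cite{KKfound} for a systematic account.

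\section{Moduli spaces of punctured manifolds}\label{S2}

\subsection*{Structures modeled on a bundle}
Give $X$ a CW model with finitely many cells in each dimension. Let $B$ be a skeleton of dimension greater than $d$, and $\xi$ the universal bundle over it. Then
\begin{equation}\label{eq:B}
\pi_1B=0,\qquad H^i(B)=0\ \text{ for odd }i<d,\qquad e(\xi)\neq0 .
\end{equation}
For a Euclidean bundle $V$ let $S(V)$ be the complement of the zero section and $S^V$ the fiberwise one-point compactification. Let $\tau\colon S^\xi\to X$ classify $T^vS^\xi$. On the open subset $\xi\subset S^\xi$ it is canonically homotopic to the composite $\xi\to B\to X$.

A \emph{$\xi$-structure} on a $d$-manifold $U$ is a point $b\in B$ together with a $G$-map $\Fr(U)\to\Fr(S^\xi_b)$. Equivalently, it is a map $\psi\colon U\to S^\xi_b$ with an isomorphism $TU\cong\psi^*TS^\xi_b$. Let $\Str(U)$ be the space of these. Restriction to a chart around $w$ gives a map over $B$
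\[
\gamma\colon\ \Str(\Wo)\hq\Homeo(W,w)\longrightarrow\Str(\R^d\smallsetminus0)\hq G .
\]
A point of the target is a point $b$, a Euclidean space $V$, and a $\xi$-structure on $S(V)$ over $b$. The inclusions $S(\xi_b)\subset S^\xi_b$ define a section $z$ of the target over $B$. Let $Y$ be the component containing this section. The fiber of $Y\to B\times X$ is a component of $\Map(S^{d-1},\Phi)$, hence nilpotent, and the base is simply connected. Therefore $Y$ is nilpotent, with finitely generated homotopy groups.

Consider the pullback of $\gamma$ along $z$. Its fiber over $b$ is the moduli space of topological manifolds homeomorphic to $W_{g,1}$ with a bundle map to $TS^\xi_b\cong TS^d$ that is standard on the boundary. The Gauss map of an embedding $W\subset\R^{d+1}$ gives a smooth point of this fiber, since any two structures on a disc are homotopic. Let $\cM_\partial$ be the component of this point in the pullback, and $\cM$ the component of its image in the source of $\gamma$. We get a commutative square over $B$:
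\begin{equation}\label{eq:square}
\begin{array}{ccc}
\cM_\partial&\longrightarrow&\cM\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle\gamma}\\[2pt]
B&\xrightarrow{\ z\ }&Y.
\end{array}
\end{equation}

\begin{lemma}\label{lem:acyclic}
Given $N$, the map $H^i(B)\to H^i(\cM_\partial)$ is an isomorphism for $i\leq N$ and all large $g$.
\end{lemma}

\begin{proof}
The fiber of $\cM_\partial\to B$ is connected, as $\pi_1B=0$. A bundle map to $TS^d$ makes the tangent microbundle into a vector bundle. So by smoothing theory \cite{KS} this fiber is the space of Theorem~\ref{GRW}, which is rationally acyclic in a growing range.
\end{proof}

\begin{lemma}\label{lem:pi1}
Put $\Gamma=\pi_1\cM$. The monodromy $\Gamma\to G_g$ has finite kernel and image of finite index.
\end{lemma}

\begin{proof}
Since $\pi_1B=0$, it suffices to prove this for the fiber $\cM_b$ of $\cM\to B$. Let $\mathcal S\simeq\Map(\Wo,\Phi)$ be the space of $\xi$-structures on $\Wo$ over $b$. There is an exact sequence
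\[
\pi_1\Homeo(\Wo)\to\pi_1\mathcal S\to\pi_1\cM_b\to\pi_0\Homeo(\Wo)\to\pi_0\mathcal S .
\]
The stable framing of $S^d$ gives an equivariant map from $\mathcal S$ to the space $\mathcal S'\simeq\Map(\Wo,\STop)$ of stable framings. In degrees $\leq s+1$ the map $\Phi\to\STop$ agrees on rational homotopy groups with $\SO(d+1)\to\SO$, so it is a rational isomorphism there. Hence $\mathcal S\to\mathcal S'$ is finite-to-one on $\pi_0$ and $\pi_1$. By Theorem~\ref{Kreck}, the stabilizer of a component of $\mathcal S$ therefore maps to $G_g$ with finite kernel and image of finite index.

It remains to see that $\pi_1\Homeo(\Wo)$ has image of finite index in $\pi_1\mathcal S'$, which is $H^s(W;\pi_{s+1}\SO)$ up to finite groups. Take an embedded $S^s\times D^s\subset\Wo$ and a map $\alpha\colon([0,1]\times D^s,\partial)\to(\SO(s+1),1)$. The loop of diffeomorphisms $(x,y)\mapsto(\alpha(t,y)x,y)$ changes the stable framing, modulo torsion, by the Poincar\'e dual of the core tensored with $[\alpha]$. Such cores span $H$, and $\pi_{s+1}\SO(s+1)\to\pi_{s+1}\SO$ is rationally onto.
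\end{proof}

\subsection*{Classes at the puncture}
Let $V$ be the tautological Euclidean bundle over $Y$, and put $\varepsilon=e(V)\in H^d(Y)$.

The bundle $T^vS^\xi\oplus\R$ extends over the fiberwise open cone on $S^\xi$, so $T^vS^\xi$ is stably pulled back from $B$. Fix $k$ with $m=4k-d>0$, and regard $L_k$ as a map $X\to K(\Q,4k)$. Then the canonical homotopy between $L_k(T^vS^\xi)$ and $L_k(\xi)$ on $\xi\subset S^\xi$ extends over $S^\xi$, and we choose an extension. Pulling it back along the $\xi$-structure trivializes $L_k(V)-L_k(\xi)$ on $S(V)$. This defines a class
\[
\kappa_m\in H^{4k}(V,S(V))\cong H^m(Y).
\]

Let $\mathcal E\to\cM$ be the universal $W$-bundle, with its section $w$. The same homotopy trivializes $L_k(T^v\mathcal E)-L_k(\xi)$ on all of $\mathcal E\smallsetminus w$. By excision this difference equals $w_!(\gamma^*\kappa_m)$. Integrating over the fiber and using \eqref{eq:sig}, we find
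\begin{equation}\label{eq:kappa}
\gamma^*\kappa_m=\sigma_m\ \in H^m(\cM).
\end{equation}

\section{An algebraic model}\label{S3}

This section is devoted to the following statement.

\begin{proposition}\label{prop:model}
Given $N$, for all large $g$ the projection $\cM\to B_\Q$ factors through a simply connected rational space $A$ of finite type with the following properties.
\begin{enumerate}
\item[(a)] The map $H^*(A)\otimes\Q[\sigma]\to H^*(\cM)$ is an isomorphism in degrees $\leq N$.
\item[(b)] Let $V$ be an algebraic representation of $\GL(H)$ with $V^\Gamma=0$, equipped with a $\Gamma$-invariant bilinear form. If $2p\le N$, the product of two classes of $H^p(\cM;V)$ lies in the ideal of $H^*(\cM)$ generated by $H^{>0}(A)$.
\end{enumerate}
\end{proposition}

The reason is that $\cM$ is approximated by the rational points of an object defined over all $\Q$-algebras, and that this object has a reductive fundamental group.

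\subsection*{Algebraic homotopy types}
We work with functors from finitely generated commutative $\Q$-algebras to spaces. Limits, truncations and homotopy groups are formed objectwise. A \emph{vector group} is a functor $R\mapsto V\otimes R$ with $\dim_\Q V<\infty$; for $V=\Q$ we write $\cO$. In characteristic zero, additive maps between vector groups are linear, and the same holds over every base $R$.

Call a functor $Z$ \emph{algebraic} if all $Z(R)$ are connected and, for a base point in $Z(\Q)$, the functor $\pi_1Z$ is a linear algebraic group and the functors $\pi_iZ$, $i\geq2$, are vector groups.

Suppose that $1\to P'\to P\to P''\to1$ is an objectwise exact sequence of group-valued functors, with $P'$ a vector group and $P''$ linear algebraic. By Yoneda's lemma $P\to P''$ has a section as a map of set-valued functors. So $P\cong P'\times P''$ is representable and is a linear algebraic group. If $P$ is commutative and $P''$ is a vector group, then $P$ is commutative unipotent, hence a vector group. Applied to the Mayer--Vietoris sequence, this remark gives:

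\begin{lemma}\label{lem:pullback}
The base point component of a pullback of pointed algebraic functors is algebraic.\qed
\end{lemma}

Call a space \emph{admissible} if it is connected and simple, with finitely generated homotopy groups and finite $\pi_1$. For such a space $Z$, let $Z_a(R)$ be the derived space of maps of commutative differential graded algebras from $C^*(Z;\Q)$ to $R$. For a functor $Z$, let $C^*(Z;\cO)$ be the commutative algebra with cohomology $H^i(Z;\cO)=\pi_0\Map(Z,K(\cO,i))$. We use two standard facts; see \cite[Sections 2.4--2.5]{Toen} or \cite[Section 1]{Lurie}.
\begin{enumerate}
\item[(i)] If $Z$ is an admissible space, then $Z\to Z_a(\Q)$ is a rationalization, and $Z_a$ is algebraic and simply connected, with $\pi_iZ_a(R)=\pi_iZ\otimes R$.
\item[(ii)] If $Z$ is algebraic and simply connected, then $H^*(Z;\cO)\cong H^*(Z(\Q);\Q)$ and $H^*(Z\times\Spec R;\cO)=H^*(Z;\cO)\otimes R$.
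\end{enumerate}

\subsection*{Automorphisms of diagrams}
Let $\cC$ be an $\infty$-category with finitely many objects, whose mapping spaces have finite-dimensional rational homology in each degree. If $P$ is a presheaf of functors on $\cC$, let $\Aut(P)(R)$ be the space of automorphisms of the restriction of $P$ to $R$-algebras. Mapping functors are defined in the same way.

\begin{lemma}\label{lem:aut}
If the values of $P$ are algebraic, simply connected and $j$-truncated, then $B\Aut(P)$ is algebraic.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Let $P'$ be the $(j-1)$-truncation of $P$. As the values are simply connected, $\Pi=\pi_jP$ is a presheaf of vector groups on $\cC$, and $P\to P'$ is classified by a point $k$ of the functor $\mathcal K=\Map(P',K(\Pi,j+1))$. Acting on $k$ gives a fiber sequence
\[
\Aut(P)\longrightarrow\Aut(P')\times\Aut(\Pi)\longrightarrow\mathcal K .
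\]
Here $\Aut(\Pi)$ is a closed subgroup of $\prod_c\GL(\Pi(c))$.

The groups $\pi_i\mathcal K(R)$ are computed by the first quadrant cobar spectral sequence with
\[
E_1^{p,q}=\prod_{c_0,\dots,c_p}H^q\bigl(\cC(c_0,c_1)\times\dots\times\cC(c_{p-1},c_p)\times P'(c_p)\times\Spec R;\ \Pi(c_0)\bigr).
\]
By (ii), this is the tensor product of $R$ with the finite-dimensional term for $\Q$. Thus $\pi_i\mathcal K$ is a vector group for every $i\geq0$. The algebraic group $\pi_0\Aut(P')\times\Aut(\Pi)$ acts algebraically on $\pi_0\mathcal K$, so the stabilizer of $[k]$ is closed. By the long exact sequence, $\pi_0\Aut(P)$ is an extension of this stabilizer by a vector group, and the higher homotopy groups are extensions of vector groups. The remark before Lemma~\ref{lem:pullback} completes the induction.
\end{proof}

Call a presheaf of spaces \emph{finite} if it is built from representable presheaves by finitely many finite homotopy colimits. For a presheaf $P$ of admissible spaces let $P^\flat$ be the $j$-truncation of $P_a$.

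\begin{lemma}\label{lem:compare}
If $P$ is a finite presheaf of admissible spaces, then
$\pi_i\Aut(P)\otimes\Q\to\pi_i\Aut(P^\flat)(\Q)$
is an isomorphism for $i\geq1$ in a range tending to infinity with $j$.
\end{lemma}

\begin{proof}
Regard $P$ as constant in $R$. By (i) and (ii), $P\to P_a$ is an isomorphism on cohomology with coefficients in presheaves of vector groups. Induction on the Postnikov tower of $P^\flat$ gives
\[
\Map(P^\flat,P^\flat)(\Q)=\Map(P_a,P^\flat)(\Q)\simeq\Map(P,P^\flat(\Q)).
\]
Since $P$ is finite, $\Map(P,-)$ is an iterated pullback of values. Components of pullbacks of nilpotent spaces are nilpotent, and their formation commutes with rationalization \cite[Sections 4.4 and 6.2]{MP}. So $\Map(P,P)\to\Map(P,P_\Q)$ rationalizes each component. For the same reason the connectivity of $\Map(P,P_\Q)\to\Map(P,P^\flat(\Q))$ is at least $j$ minus a constant.
\end{proof}

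\begin{lemma}\label{lem:finite}
The presheaf $E=E_{\Wo}$ on $\mathcal D_n$ is finite and has admissible values.
\end{lemma}

\begin{proof}
The value of $E_U$ on $i$ discs is a principal $G^i$-fibration over the space of configurations of $i$ ordered points in $U$. For $U=\Wo$ the latter is simply connected and of finite type, which gives admissibility.

For finiteness we use the handle induction of embedding calculus. If $A_0,\dots,A_n$ are disjoint closed subsets of $U$, every configuration of at most $n$ points misses one of them. Hence $E_U$ is the homotopy colimit of the presheaves of the manifolds $U\smallsetminus\bigcup_{i\in I}A_i$, $I\neq\emptyset$. Let $U$ be the interior of a compact handlebody with top index $q>0$. Taking for the $A_i$ parallel cocores of a $q$-handle, we get interiors of handlebodies with fewer $q$-handles and none of higher index. If $U$ is a union of more than $n$ discs, we take for the $A_i$ components of $U$. This process ends with representable presheaves.
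\end{proof}

\subsection*{Proof of Proposition~\ref{prop:model}}
Take $g$ so large that Theorem~\ref{Borel} holds for $N$; it applies to $\Gamma$ by Lemma~\ref{lem:pi1}. Let $F=\Fr(\Wo)=E(\R^d)$ and let $\ell\colon F\to\Phi$ be the $\xi$-structure at the base point of $\cM$. The $G$-spaces $F$ and $\Phi$ are finite presheaves on $BG$, because $\Wo$ and $S^d$ have the homotopy types of finite complexes. The arrow $\ell$ is then a finite presheaf on $BG\times[1]$. These two index categories and $\mathcal D_n$ satisfy the hypothesis on $\cC$.

By the definition of a $\xi$-structure, $\cM$ is a component of the pullback of
\[
B\Homeo(\Wo)\times B\longrightarrow B\Aut(F)\times B\Aut(\Phi)\longleftarrow B\Aut(\ell).
\]
This diagram maps to the $\Q$-points of
\[
B\Aut(E^\flat)\times B_a\longrightarrow B\Aut(F^\flat)\times B\Aut(\Phi^\flat)\longleftarrow B\Aut(\ell^\flat).
\]
Only the map out of $B_a$ needs explanation. The vertical frame bundle of $S^\xi$ is the homotopy fiber of $\tau$. It is an admissible $G$-space over $B$ with fiber $\Phi$. Applying $(-)_a$ gives a $G$-object over $B_a$ whose fiber is $\Phi_a$, by (i). It is classified by a map $B_a\to B\Aut(\Phi_a)$, which we follow by truncation.

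Let $\bM'$ be the base point component of the pullback of the second diagram. It is algebraic by Lemmas~\ref{lem:pullback} and~\ref{lem:aut}. Choose first $n$ and then $j$ large. By Theorem~\ref{GKW}, Lemmas~\ref{lem:compare} and~\ref{lem:finite}, and the five lemma, $\cM\to\bM'(\Q)$ is a rational isomorphism on $\pi_i$ for $2\leq i\leq N+1$.

Let $\bG$ be the Zariski closure of the image of $\Gamma$ in $\pi_1\bM'\times\GL(H)$. In a representation of $\bG$, the invariant subspaces for $\Gamma$ and for $\bG$ are the same. So $\bG$ is linearly reductive by Theorem~\ref{Borel}. Let $\widetilde\bM$ be the universal cover of $\bM'$ and put $\bM=\widetilde\bM\hq\bG$. The map from $\cM$ lifts to $\bM(\Q)$. By (ii), $H^q(\widetilde\bM;\cO)$ is a finite-dimensional algebraic representation of $\bG$. For $q\leq N$ it is $\Gamma$-equivariantly isomorphic to $H^q(\widetilde\cM)$, where $\widetilde\cM$ is the universal cover.

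Let $V$ be an algebraic representation of $\bG$. The simplicial object $\bG^{\bullet}\times\widetilde\bM$ gives a spectral sequence converging to $H^*(\bM;V)$. By (ii) its $E_2$-term is the cohomology of the algebraic group $\bG$ with coefficients in $H^q(\widetilde\bM;\cO)\otimes V$. This vanishes in positive degrees by linear reductivity. It follows that the composite
\begin{equation}\label{eq:edge}
H^q(\bM;V)\longrightarrow H^q(\cM;V)\longrightarrow\bigl(H^q(\widetilde\cM)\otimes V\bigr)^\Gamma
\end{equation}
is an isomorphism for $q\leq N$.

Now consider the spectral sequence of the covering $\widetilde\cM\to\cM$ with coefficients in $V$. By Theorem~\ref{Borel},
\[
E_2^{p,q}=\Q[\sigma]^p\otimes\bigl(H^q(\widetilde\cM)\otimes V\bigr)^\Gamma\qquad(p,q\leq N).
\]
By \eqref{eq:edge} all these classes are permanent cycles. Therefore
\begin{equation}\label{eq:LH}
H^*(\bM;V)\otimes\Q[\sigma]\xrightarrow{\ \cong\ }H^*(\cM;V)\qquad\text{in degrees }\leq N .
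\end{equation}

The algebra $C^*(\bM;\cO)$ has cohomology $H^*(\widetilde\bM;\cO)^{\bG}$, which is simply connected and of finite type. Let $A$ be the rational space it defines. The algebra maps $C^*(B)\simeq C^*(B_a;\cO)\to C^*(\bM;\cO)\to C^*(\cM)$ give the factorization, and \eqref{eq:LH} for $V=\Q$ is (a). If $V^\Gamma=0$, then $H^0(\bM;V)=0$. Then (b) follows from \eqref{eq:LH}, because restriction from $\bM$ to $\cM$ is multiplicative and a $\Gamma$-invariant form is $\bG$-invariant.\qed

\section{Deformation over a sphere}\label{S4}

We now prove the geometric statement behind Theorem~\ref{thmC}.

\begin{theorem}\label{thm:deform}
Let $k\geq s$. Every oriented $\R^{2s}$-bundle over a connected finite complex $B$ extends to a bundle over $B\times S^{4k}$ whose $k$th Pontryagin class is non-zero on $S^{4k}$.
\end{theorem}

By cellular approximation it is enough to treat the bundles $\xi$ of Section~\ref{S2}. Put $m=4k-d$, an even number with $m\geq d$. Take $N=\dim B+m+3$, and $g\geq1$ so large that Lemma~\ref{lem:acyclic} and Proposition~\ref{prop:model} hold. The first lemma is needed only for $k=s$, where it separates $p_s$ from $e^2$.

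\begin{lemma}\label{lem:euler}
The class $\gamma^*\varepsilon\in H^d(\cM)$ lies in the ideal generated by $H^{>0}(A)$.
\end{lemma}

\begin{proof}
We write $\varepsilon$ for $\gamma^*\varepsilon$. The class $x=w_!1\in H^d(\mathcal E)$ satisfies $w^*x=\varepsilon$. Since $W$ is $(s-1)$-connected, there is a class $v\in H^s(\mathcal E;H)$ with $w^*v=0$ whose restriction to a fiber is the identity of $H$. Then $xv=w_!w^*v=0$. By the Leray--Hirsch theorem, every class on $\mathcal E$ with coefficients pulled back from $\cM$ is uniquely a combination of $1$, $v$ and $x$. Thus
\[
v\otimes v=(x-\varepsilon)\,\omega+\mu(v),\qquad\mu\in H^s\bigl(\cM;\Hom(H,H\otimes H)\bigr),
\]
where $\omega\in H\otimes H$ is dual to the intersection form and the constant term is found by applying $w^*$. Expand $(v\otimes v)\otimes v=v\otimes(v\otimes v)$ with this formula. The coefficients of $v$ give
\[
\varepsilon\cdot(\omega\otimes1-1\otimes\omega)=(\mu\otimes1)\mu\pm(1\otimes\mu)\mu\ \in H^d\bigl(\cM;\Hom(H,H^{\otimes3})\bigr).
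\]
The invariant tensor on the left is non-zero, since $\omega$ is non-degenerate and $\dim H\geq2$. By semisimplicity some $\Gamma$-invariant functional takes the value $1$ on it. Hence $\varepsilon$ is the square of $\mu$ with respect to an invariant bilinear form. The representation $\Hom(H,H\otimes H)$ has no invariants, because $-1$ lies in the Zariski closure of the image of $\Gamma$ in $\GL(H)$. Now apply Proposition~\ref{prop:model}(b).
\end{proof}

Let $\Sect(Y)$ be the space of sections of $Y\to B$, based at $z$. Evaluation at a point of $B$ pairs $\pi_m\Sect(Y)$ with $H^*(Y)$.

\begin{lemma}\label{lem:y}
There is an element $y\in\pi_m\Sect(Y)$ with $\langle\kappa_m,y\rangle\neq0$ and $\langle\varepsilon,y\rangle=0$.
\end{lemma}

\begin{proof}
For a nilpotent space $Z$ let $\overline Z$ be the $(N-1)$-truncation of $Z_\Q$. A map which is an isomorphism on $H^{\leq N}$ induces a bijection on homotopy classes of maps to $\overline Z$.

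Let $K$ be the product of Eilenberg--MacLane spaces with cohomology $\Q[\sigma]$. By Proposition~\ref{prop:model}(a), $\gamma$ induces a map $\overline\gamma\colon\overline A\times\overline K\to\overline Y$, and the composite of $\overline\gamma$ with $\overline Y\to\overline B$ factors through $\overline A$. By Lemma~\ref{lem:acyclic}, the map $\cM_\partial\to\cM\to\overline A\times\overline K$ factors through a map $(\alpha,\beta)\colon B\to\overline A\times\overline K$. By \eqref{eq:square} and the same lemma, $\overline\gamma\circ(\alpha,\beta)\simeq z$.

Let $\iota\colon S^m\to\overline K$ be dual to $\sigma_m$. Using the addition in $\overline K$, define
\[
B\times S^m\longrightarrow\overline Y,\qquad(b,t)\longmapsto\overline\gamma\bigl(\alpha(b),\,\beta(b)+\iota(t)\bigr).
\]
By the choice of $N$ this is an element of $\pi_m(\Map(B,Y),z)\otimes\Q$. The class $\kappa_m$ has value $1$ on it by \eqref{eq:kappa}, and $\varepsilon$ has value $0$ by Lemma~\ref{lem:euler}. Its projection to $\overline B$ does not depend on $t$, so it maps to zero in $\pi_m(\Map(B,B),\mathrm{id})\otimes\Q$. A non-zero multiple of it therefore comes from $\pi_m\Sect(Y)$.
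\end{proof}

Let $Y_0$ be the space of triples $(b,S,\psi)$, where $b\in B$, $S\in B\SG(d)$ is an oriented homotopy $(d-1)$-sphere, and $\psi\colon S\to S^\xi_b$ is a map. Sending $V$ to $S(V)$ and forgetting the tangential information defines $Y\to Y_0$.

\begin{lemma}\label{lem:Y0}
The image of $y$ in $\pi_m\Sect(Y_0)\otimes\Q$ is zero.
\end{lemma}

\begin{proof}
There is a fiber sequence
\[
\Map_B(S(\xi),S^\xi)\longrightarrow\Sect(Y_0)\longrightarrow\Map(B,B\SG(d)).
\]
The Euler class identifies $B\SG(d)_\Q$ with $K(\Q,d)$, so the $m$th rational homotopy group of the base is $H^{d-m}(B)$. This group is zero if $m>d$. If $m=d$, the image of $y$ in it is $\langle\varepsilon,y\rangle=0$. So, after passing to a multiple, the image of $y$ comes from some $y'\in\pi_m\Map_B(S(\xi),S^\xi)$.

The rational homotopy of $S^d$ lies in degrees $d$ and $2d-1$. Hence this last group is rationally built from a subgroup of $H^{d-m}(S(\xi))$ and a quotient of $H^{2d-1-m}(S(\xi))$. The degree $2d-1-m$ is odd and less than $d$, so the second group vanishes by \eqref{eq:B} and the Gysin sequence. The first vanishes unless $m=d$. In that case $y'$ is rationally determined by the degree of the map $\psi\colon S^m\to S^\xi_b$ obtained by evaluating at one point of $S(\xi_b)$. But $\psi^*TS^\xi_b$ is isomorphic to the restriction of $V$ to $\{b\}\times S^m$. Comparing Euler numbers gives $2\deg\psi=\langle\varepsilon,y\rangle=0$.
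\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $Y_1$ be the pullback of $Y\to Y_0$ along the section of $Y_0$ given by $z$. By Lemma~\ref{lem:Y0}, after passing to a multiple, $y$ comes from $\pi_m\Sect(Y_1)$.

A point of $Y_1$ over $b$ consists of a point $V\in X$, an equivalence $S(V)\simeq S(\xi_b)$, and a homotopy of maps $S(\xi_b)\to X$ from the constant map at $V$ to the restriction of $\tau$. This restriction is canonically homotopic to the constant map at $\xi_b$. The combined homotopy is a map $f$ from the suspension $S^\xi_b$ of $S(\xi_b)$ to $X$, with $f(0)=V$ and $f(\infty)=\xi_b$. At the point $z(b)$ the map $f$ is constant. By its definition, $\kappa_m$ restricts on $Y_1$ to the integral of $f^*L_k$ over $S^\xi_b$, up to sign.

Thus $y$ gives a map from the fiberwise smash product $S^\xi\wedge_BS^m=S^{\xi\oplus\R^m}$ to $X$. It classifies $\xi$ on the section at infinity, and $L_k$ takes the value $\pm\langle\kappa_m,y\rangle\neq0$ on a fiber $S^{4k}$. On a sphere, $L_k$ is a multiple of $p_k$.

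It remains to find a fiberwise pointed map $B\times S^{4k}\to S^{\xi\oplus\R^m}$ of non-zero degree. The fiber of $S^{\xi\oplus\R^{m-1}}$ is an odd sphere, rationally $K(\Q,4k-1)$. So evaluation at a point identifies the rational $\pi_{4k-1}$ of its space of sections with $H^0(B)=\Q$. Take an element of non-zero degree and suspend it fiberwise.
\end{proof}

\section{From spheres back to bundles}\label{S5}

\subsection*{The splitting}
The group $C_2=\pi_0\Top(2s)$ acts on $X=B\STop(2s)$ with homotopy quotient $B\Top(2s)$. Let $\Lambda$ be a $C_2$-equivariant minimal Sullivan model of $X$, and represent the $p_k$ by invariant cocycles.

\begin{lemma}\label{lem:der}
For each $k\geq s$ there is a $C_2$-equivariant derivation $D_k$ of $\Lambda$, of degree $-4k$, which commutes with the differential and satisfies $D_k(p_k)=1$.
\end{lemma}

\begin{proof}
For $q\geq4k$ let $\Lambda_q\subset\Lambda$ be the subalgebra generated in degrees $\leq q$. Apply Theorem~\ref{thm:deform} to a skeleton $B$ of $X$ of dimension greater than $q+1$. The restriction from $X\times S^{4k}$ to $B\times S^{4k}$ is an isomorphism on $H^{\leq q+1}$. So the map $B\times S^{4k}\to X$ is modeled on $\Lambda_q$ by a morphism $\Lambda_q\to\Lambda\otimes H^*(S^{4k})$. After a homotopy, its component in $\Lambda$ is the inclusion. Its other component is then a derivation of $\Lambda_q$ of degree $-4k$ which commutes with the differential and is non-zero on $p_k$.

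The derivations of this kind with value $1$ on $p_k$ thus form a non-empty finite-dimensional affine space for each $q$. An inverse sequence of such spaces has non-empty limit. Take a point of the limit and average it over $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $t_k$ be a variable of degree $4k$. The derivation $D_k$ is even and locally nilpotent, so $\exp(t_kD_k)\colon\Lambda\to\Lambda\otimes\Q[t_k]$ is a morphism of differential graded algebras. It is the identity in degrees below $4k$. Hence the infinite composite
\[
\cdots\circ\exp(t_{s+1}D_{s+1})\circ\exp(t_sD_s)\colon\ \Lambda\longrightarrow\Lambda\otimes\Q[t_s,t_{s+1},\dots]
\]
is defined. It realizes to a $C_2$-equivariant map
\[
\rho\colon X_\Q\times K_s\longrightarrow X_\Q,\qquad K_s=\prod_{k\geq s}K(\Q,4k),
\]
which is the identity on $X_\Q$.

Let $\pi\colon X_\Q\to K_s$ be the map of the theorem and $X'$ its fiber. We have $D_k(p_k)=1$, and $D_s(e^2)=0$ for degree reasons. So the restriction of $\pi\rho$ to $K_s$ is the identity on homotopy groups. It follows that $\rho$ restricts to an equivalence $X'\times K_s\to X_\Q$. Let $\pi'\colon X_\Q\to X'$ be the first component of its inverse. Then $(\pi',\pi)\colon X_\Q\to X'\times K_s$ is an isomorphism on homotopy groups.
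\end{proof}

\subsection*{Realization}
To pass from rational maps to actual bundles we use a standard lemma.

\begin{lemma}\label{lem:integral}
Let $Z$ be simply connected, $K$ a finite product of spaces $K(\Z,i)$ with $i\geq2$, and $f\colon K\to Z_\Q$ a map. Let $[a]\colon K\to K$ be multiplication by $a$. On any given skeleton of $K$, the map $f\circ[a]$ lifts to $Z$ for some $a>0$.
\end{lemma}

\begin{proof}
The fiber of $Z\to Z_\Q$ has torsion homotopy groups. As $K$ has finite type, each obstruction to lifting through the Moore--Postnikov tower comes from a reduced cohomology group of $K$ with finite coefficients. Such a group is killed by some $[a]^*$, because the telescope $K_\Q$ of the maps $[a]$ has no reduced homology with finite coefficients. Only finitely many stages of the tower matter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let first $d=2s$. Restricting $\rho$ gives a $C_2$-equivariant map $B\SO(2s)_\Q\times K_s\to X_\Q$. Its composite with
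\[
(e,p_1,p_2,\dots)\colon X_\Q\longrightarrow K(\Q,2s)\times\prod_{k\geq1}K(\Q,4k)\simeq\bigl(B\SG(2s)\times B\STop\bigr)_\Q
\]
is an isomorphism on homotopy groups: $B\SO(2s)$ accounts for the degrees below $4s$, and $K_s$ for the others. This gives the section. For the last assertion of the theorem, clear denominators so that $x$ and the $y_k$ define a map from $B$ to a skeleton of a product $K$, and apply Lemma~\ref{lem:integral}.

Now let $d=2s+1$. Here $B\SG(d)_\Q=K(\Q,4s)$, by a class which restricts to $e^2$ on $B\SG(2s)$; see \cite[Section 1]{GRWind}. The construction $\xi\mapsto\xi\oplus\det\xi$ gives a map $X\hq C_2\to B\STop(d)_\Q$. It extends over the rational homology equivalence $X\hq C_2\to X_\Q\hq C_2$. We obtain
\[
\bigl(B\SO(2s)_\Q\times K_s\bigr)\hq C_2\longrightarrow B\STop(d)_\Q\longrightarrow\bigl(B\SG(d)\times B\STop\bigr)_\Q .
\]
By the even case the source has cohomology $\Q[e,p_1,p_2,\dots]^{C_2}=\Q[e^2,p_1,p_2,\dots]$, so the composite is a rational homology equivalence. The middle space is rational and simply connected. Hence the first map factors through the composite, and this factorization is a section.
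\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} for $(s,r)\neq(2,1)$]
Let $K=\prod_{i=1}^rK(\Z,2si)$, with fundamental classes $c_i$. There is a map $f\colon K_\Q\to B\STop(2sr)_\Q$ with $f^*e=c_r$ and $f^*L=\prod Q_s(x_i)$. For $s=1$ it comes from $K_\Q\simeq B\mathrm U(r)_\Q$, since $Q_1(t)=t/\tanh t$. Otherwise $2sr\geq6$ and it comes from Theorem~\ref{thmB}.

The given classes define $B\to K_\Q$. Let $B'$ be the pullback of $B\STop(2sr)\to B\STop(2sr)_\Q$ along the composite with $f$. The fiber of $B'\to B$ is rationally acyclic, and $B'$ carries the required bundle. The version over $B$ itself follows from Lemma~\ref{lem:integral}.
\end{proof}

\begin{rem}\label{rem:Sq}
Let $s\geq2$ and $M=S^{2s}$. By the Dold--Thom theorem $M(\infty)=K(\Z,2s)$, with fundamental class $\eta$. For large $n$ we therefore have $\mathrm{Sq}^2\eta\neq0$ on $M(n)$, while $H^2(M(n);\Z/2)=0$. The Euler class of a spherical fibration satisfies $\mathrm{Sq}^2e=w_2e$. So no Euclidean bundle over $M(n)$ itself has Euler class $\eta$.
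\end{rem}

\section{Explicit bundles for $s=2$}\label{S6}

In dimension four Theorem~\ref{GKW} is not available, and we use circle actions instead.

\subsection*{Cones on Seifert manifolds}
Let $\Sigma$ be an oriented rational homology $3$-sphere with a smooth effective orientation-preserving action of $\OO(2)$, in which $S^1=\SO(2)$ has no fixed point. The open cone on $\Sigma$ is a rational homology manifold. Let $\xi_\Sigma$ be the associated bundle over $B\OO(2)$.

This bundle has a rational Euler class. It also has an $L$-class. Over a closed oriented smooth manifold $Z$, the fiberwise compactification is a triangulable rational homology manifold; one restricts its $L$-class to the zero section and divides by $L(Z)$. The result is natural in $Z$, by the restriction formula for inclusions with a normal vector bundle \cite{Thom}. Both classes lie in the (completed) cohomology of $B\OO(2)$, which is $\Q[[u^2]]$ for $u$ the generator of $H^2(BS^1)$. We have $e(\xi_\Sigma)=u^2/\epsilon_\Sigma$, where $\epsilon_\Sigma\neq0$ is the Euler number of the Seifert fibration $\Sigma\to S^2$, with the appropriate sign convention. Put
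\[
\varphi_\Sigma=\frac{L(\xi_\Sigma)}{e(\xi_\Sigma)}=\frac{\epsilon_\Sigma}{u^2}+\cdots\ \in u^{-2}\Q[[u^2]].
\]

For coprime non-zero integers $a,b$, let $S^3(a,b)\subset\C^2$ carry the circle action with weights $a,b$, extended to $\OO(2)$ by complex conjugation. For this sphere $\varphi=\coth(au)\coth(bu)$.

The free circle orbits through real points of these spheres all have the same invariant neighborhood $T=\OO(2)\times_{C_2}D^2$, where $C_2$ acts on $D^2$ by a reflection. Removing a copy of $T$ from each of $\Sigma_1$ and $\Sigma_2$ and gluing gives their \emph{fiber sum} $\Sigma$. It again has an $\OO(2)$-action with such orbits. Its Euler number is $\epsilon_{\Sigma_1}+\epsilon_{\Sigma_2}$, and it is a rational homology sphere if this number is non-zero.

\begin{lemma}\label{lem:add}
The series $\varphi_\Sigma-\sgn\epsilon_\Sigma$ is additive under fiber sums for which all three Euler numbers are non-zero.
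\end{lemma}

\begin{proof}
Let $\Sigma_3$ be $\Sigma$ with the opposite orientation, and write $\varphi_i$, $\epsilon_i$ for the invariants of $\Sigma_i$. Then $\epsilon_1+\epsilon_2+\epsilon_3=0$. Join the closed cones on $\Sigma_1$ and $\Sigma_2$ by $T\times[0,1]$, and close up with the cone on $\Sigma_3$. This gives a closed rational homology $4$-manifold $P$ with a circle action having three fixed points. It has $b_1=0$ and Euler characteristic $3$, so $b_2=1$.

The signature is multiplicative in $P$-bundles with structure group $S^1$. By Thom's definition of the $L$-class, the vertical $L$-class of such a bundle therefore integrates over the fiber to the constant $\Sign(P)$. The localization formula \cite{AP} gives
\[
\Sign(P)=\varphi_1+\varphi_2+\varphi_3 .
\]
Lift a generator $x$ of $H^2(P)$ to equivariant cohomology, with restrictions $a_iu$ to the fixed points, normalized by $a_3=0$. Localization gives $\sum\epsilon_ia_i=0$ and $\sum\epsilon_ia_i^2=\langle x^2,[P]\rangle\neq0$. So $(a_1,a_2)$ is a non-zero multiple of $(\epsilon_2,-\epsilon_1)$, and
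\[
\Sign(P)=\sgn(-\epsilon_1\epsilon_2\epsilon_3)=\sgn\epsilon_1+\sgn\epsilon_2+\sgn\epsilon_3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coth}
For every $q\geq1$, the series $\coth(au)\coth(bu)-1$, with $a,b$ coprime positive integers, generate $J=u^{-2}\Q[[u^2]]/u^{2q}\Q[[u^2]]$ as an abelian group.
\end{lemma}

\begin{proof}
It suffices to show that they generate $J$ over $\Z_{(p)}$ for each prime $p$. Choose distinct positive integers $a_0,\dots,a_q$ prime to $p$. The odd Laurent coefficients of $\coth$ are non-zero, so by Vandermonde's determinant the series $v_i=u^{-1}\coth(a_iu)$ form a $\Q$-basis of $J$. Let $J_0$ be their $\Z_{(p)}$-span. As $t\to\infty$, we have $p$-adically
\[
p^t\bigl(\coth(a_iu)\coth(p^tu)-1\bigr)\longrightarrow v_i .
\]
For large $t$ the left-hand sides are therefore also a basis of $J_0$. So the span of our series contains $p^{-t}J_0$ for all large $t$.
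\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} for $(s,r)=(2,1)$]
By Lemma~\ref{lem:integral} for $Z=B\SO(3)$, there are an integer $h>0$ and an oriented vector bundle of rank $3$ over $B$ with $p_1=hc_1$. Let $B'\to B$ be its projectivization. The fiber $\R P^2$ is rationally acyclic. Over $B'$ the structure group reduces to $\OO(2)$, with $u^2=hc_1$.

Take $q>\dim B$. By Lemma~\ref{lem:coth}, modulo $u^{2q}$ we can write
\[
\frac1{f_2(u^2/h)}-1\ \equiv\ \sum_i\pm\bigl(\coth(a_iu)\coth(b_iu)-1\bigr).
\]
The $i$th term is the series $\varphi-\sgn\epsilon$ of $S^3(a_i,\pm b_i)$. Let $\Sigma$ be the fiber sum of these spheres, taking those with a plus sign first. The total Euler number is $h>0$, so all partial sums have positive Euler number. By Lemma~\ref{lem:add}, $\varphi_\Sigma\equiv1/f_2(u^2/h)$. The pullback $\xi$ of $\xi_\Sigma$ to $B'$ therefore satisfies
\[
e(\xi)=\frac{u^2}h=c_1,\qquad L(\xi)=\frac{c_1}{f_2(c_1)}=Q_2(c_1).\qedhere
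\]
\end{proof}

\end{document}
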